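# A critical gauge for the light-cone quark Schwinger-Dyson equation.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the light-cone form of the rainbow Schwinger-Dyson equation without assuming anything about the singularities of the quark propagator. We then find where those singularities lie when the gluon propagator is a positive sum of powers $1/(k^2)^{1+c_l}$ with $0<c_l<1$. Let $c_N$ be the largest exponent and $\xi\ge0$ the gauge parameter. If $(1-2c_N)\xi<3$, which includes the Landau gauge, every massive solution is regular on the whole real axis and has singularities off it. If $(1-2c_N)\xi\ge3$, we construct for every positive current mass a solution with a positive Källén-Lehmann representation, and obtain its threshold exponent. These results hold at every coupling.

## I. Introduction.

Light-cone calculations of hadronic amplitudes require the dressed quark propagator at time-like momenta. The Schwinger-Dyson (SD) equation is usually solved at space-like momenta, and the passage from one region to the other depends on where the propagator is singular.

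Kisslinger and Linsuaín [1] extended the method of Chang and Ma [2] to obtain a light-cone SD equation that reaches the time-like region. Their derivation assumes that the propagator has no singularity in the upper half of the $p^2$ plane. They solved the equation numerically in the Landau gauge, with a running coupling given by a sum of powers. The solutions suggested a pole on the real axis, but they left its existence open.

There is a long history of doubt about such assumptions. Fukuda and Kugo [3] continued ladder QED to time-like momenta and found no pole. Atkinson and Blatt [4] and Maris [5] located complex branch points numerically. These works use a reduction to a differential equation, which is lost for non-integer powers. Later authors assumed a spectral representation and solved numerically for its weights [6–9], and Šauli [10] reported that longitudinal gluon modes improve the convergence of this procedure.

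For an infrared-finite interaction, Pawlowski and Wessely [11] find numerically that the representation holds below a critical vertex strength. They suggest that a singular soft-gluon limit may move the first singularity off the axis. Real poles have also been found numerically with a full vertex [12]. Existence proofs, such as that of Ref. [13], concern the space-like axis.

In this paper we decide the question for the polynomial model of Ref. [1], with exact angular integration and both dressing functions. We prove that the light-cone integration formula needs no analyticity assumption. We then prove that, for positive current mass, a massive solution satisfying the assumption exists if and only if

$$(1-2c_N)\,\xi\ \ge\ 3 . \tag{1}$$

The coupling does not enter this condition. As $c_N\to0$ the critical value tends to the Fried-Yennie gauge $\xi=3$ [14]. We know of no earlier derivation of this threshold, and no earlier proof of either direction for this equation.

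Section II gives the light-cone equation and section III the model. In section IV we continue the solutions to complex momenta. Sections V and VI treat the two sides of (1), and section VII collects the results.

## II. The SD equation in light-cone form.

Let $x$ be the Euclidean momentum squared, so that $x<0$ is time-like. We write $S^{-1}=i\gamma\cdot p\,A+B$ and $S=-i\gamma\cdot p\,\sigma_V+\sigma_S$, where

$$\sigma_V=A/D,\qquad \sigma_S=B/D,\qquad D=xA^2+B^2 .$$

With $k=p-q$, the rainbow equation is

$$S^{-1}(p)=i\gamma\cdot p+m+\frac43\int\!\frac{d^4q}{(2\pi)^4}\,\frac{4\pi\alpha_{eff}(k^2)}{k^2}\Big[\delta_{\mu\nu}-(1-\xi)\frac{k_\mu k_\nu}{k^2}\Big]\gamma_\mu S(q)\gamma_\nu . \tag{2}$$

The angular integration is done first. The parameter $\chi$ of Ref. [1] is $1-\xi$, so $\xi=0$ is the Landau gauge and $\xi=1$ the Feynman-like gauge.

Consider one power, $0<c<1$, and a bounded function $\sigma(y)=O(1/y)$ on $y\ge0$. We claim that

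$$\int\frac{d^4q}{\pi^2}\,\frac{\sigma(q^2)\,\{1,\ q_\mu\}}{(k^2)^{1+c}}=\frac{\sin\pi c}{\pi c}\,\big\{K^c_0\sigma(x),\ p_\mu K^c_1\sigma(x)\big\}, \tag{3}$$

$$K^c_n\sigma(x)=\int_0^1 d\alpha\,\frac{\alpha^{n+c}}{(1-\alpha)^{c}}\,\Phi(\alpha x),\qquad \Phi(u)=\int_0^\infty dv\,v^{-c}\sigma(u+v). \tag{4}$$

Take first $\sigma=e^{-ty}$. Write $(k^2)^{-1-c}=\int_0^\infty dw\,w^ce^{-wk^2}/\Gamma(1+c)$, do the Gaussian integral, and put $\alpha=w/(t+w)$. The left side of (3) becomes

$$\frac{t^{c-1}}{\Gamma(1+c)}\int_0^1d\alpha\,\frac{\alpha^c}{(1-\alpha)^c}\,e^{-t\alpha x}\,\{1,\ \alpha p_\mu\}.$$

This equals the right side, because $\Phi(u)=\Gamma(1-c)t^{c-1}e^{-tu}$. For fixed $x>0$, each side of (3) is the integral of $\sigma(y)$ against a locally integrable kernel of polynomial growth. The two kernels have the same Laplace transform, so they coincide. This proves (3).

The Dirac algebra in (2) multiplies $\sigma_S$ by $3+\xi$. It replaces the vector $q_\mu$ accompanying $\sigma_V$ by $-[(1+\xi)q_\mu+2(1-\xi)(k\cdot q)k_\mu/k^2]$. For the last term we use

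$$\frac{k_\mu k_\nu}{(k^2)^{2+c}}=\frac1{2(1+c)}\Big[\frac{\delta_{\mu\nu}}{(k^2)^{1+c}}+\frac1{2c}\,\partial_\mu\partial_\nu (k^2)^{-c}\Big].$$

Since $q_\nu e^{-tq^2}$ is a gradient, integration by parts replaces $q_\nu\partial_\mu\partial_\nu$ by $q_\mu\partial^2$. Also $\partial^2(k^2)^{-c}=-4c(1-c)(k^2)^{-1-c}$. Under the integral, $(k\cdot q)k_\mu/k^2$ may therefore be replaced by $(2c-1)q_\mu/(2+2c)$. The Laplace argument extends this to all $\sigma$.

Eq. (4) is what one obtains from Eq. (23) of Ref. [1], where $\alpha=q^+/p^+$, by wrapping the contour around the gluon cut. Integrating over $\alpha$ gives the kernels of their Eq. (25). It is also Rubin's factorization of a radial Riesz potential [15]. What matters here is that its derivation uses $\sigma$ only at space-like momenta.

## III. Model

### A. The gluon propagator and the gauge

As in Ref. [1], we take

$$\alpha_{eff}(k^2)=\sum_{l=1}^N\lambda_l\,(s_0/k^2)^{c_l},\qquad \lambda_l>0,\qquad 0<c_1<\dots<c_N<1 .$$

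We use units with $s_0=1$ and assume $\xi\ge0$ throughout. By section II, Eq. (2) is equivalent to

$$A=1+\sum_l g_l\,a_l\,K_1^{c_l}\sigma_V,\qquad B=m+b\sum_l g_l\,K_0^{c_l}\sigma_S, \tag{5}$$

$$g_l=\frac{\lambda_l}{3\pi}\frac{\sin\pi c_l}{\pi c_l},\qquad a_l=\frac{3c_l+(2-c_l)\xi}{1+c_l},\qquad b=3+\xi .$$

All these constants are positive. The gauge dependence of the results comes from the sign of

$$b-a_l=\frac{3-(1-2c_l)\xi}{1+c_l}. \tag{6}$$

If (1) fails, then $b>a_N$. If (1) holds, then all $c_l<1/2$ and all $a_l\ge b$, with strict inequality for $l<N$.

### B. Massive solutions

A *massive solution* is a pair of real, bounded, continuous functions on $x\ge0$ that satisfy (5), with $\inf A>0$ and $B(0)\ne0$. The mass $m$ may be zero. For such a pair, $\sigma_S$ and $\sigma_V$ are bounded and $O(1/x)$, and (5) gives $A\ge1$. By the symmetry $(m,B)\to(-m,-B)$ we may assume $B(0)>0$.

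Let $m>0$, and let $\mathcal E$ be the set of continuous pairs with $1\le A\le L$ and $m\le B\le L$. Give it the topology of locally uniform convergence. On $\mathcal E$,

$$0<\sigma_S(y)\le\min(1/m,\ L/y),\qquad 0<\sigma_V(y)\le\min(L/m^2,\ 1/y).$$

Hence $K_0^c\sigma_S\le CL^{1-c}$ and $K_1^c\sigma_V\le CL^c$, with $C$ independent of $L$. For large $L$ the right sides of (5) therefore map $\mathcal E$ into itself.

The map is continuous by dominated convergence. Its image is equicontinuous, since $|\Phi(u)-\Phi(u')|\le C\sup|\sigma|\,|u-u'|^{1-c}$. The Schauder-Tychonoff theorem gives a fixed point. Thus *massive solutions exist for every $m>0$, at every coupling and in every gauge $\xi\ge0$.*

## IV. Integrating the equations along rays.

Fix a massive solution. Cut the $x$ plane along the positive axis and include both edges, so that $|\arg(-x)|\le\pi$. On this cut plane define

$$\Phi(u)=\int_0^\infty dy\,\frac{\sigma(y)}{(y-u)^{c}}+(-u)^{1-c}\int_0^1dt\,\frac{\sigma(tu)}{(1-t)^{c}} . \tag{7}$$

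On either edge, the second term cancels the part $0<y<u$ of the first, and we recover (4). The first term involves only the known space-like solution. It is holomorphic off the cut. It is also bounded and continuous up to the edges, because $|y-u|\ge|y-\mathrm{Re}\,u|$ and $|\sigma(y)|\le C/(1+y)$.

Inserting (7) in (4) gives

$$K_n^c\sigma(x)=R_n^c(x)+(-x)^{1-c}\int_0^1dz\,k_n^c(1,z)\,\sigma(zx). \tag{8}$$

Here $R_n^c$ comes from the first term of (7) and has the same properties. It is positive for $x<0$ if $\sigma>0$. With $z=s'/s$, the kernel is

$$k_n^c(s,s')=\int_{z}^1\frac{\alpha^{n+c}\,d\alpha}{(1-\alpha)^c(\alpha s-s')^c}=s^{-c}(1-z)^{1-2c}\,h_n^c(z), \tag{9}$$

$$h_n^c(z)=\int_0^1dt\,\frac{(1-t+tz)^{n+c}}{[t(1-t)]^c}.$$

The function $h_n^c$ is positive and bounded, and is smooth for $z>0$, with $z\,dh_n^c/dz$ bounded on $(0,1]$. Its value at $z=1$ does not depend on $n$. Also $k_n^c(s,s')\le C(s-s')^{-c}$.

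For fixed $x$, Eqs. (5) and (8) form a Volterra system for $Y(z)=(A,B)(zx)$ on $0\le z\le1$. Its kernels are $(-x)^{1-c_l}k_n^{c_l}(z,z')$. Let $\Omega$ be the set of $x$ for which it has a continuous solution with $D\neq0$.

If a Volterra kernel is bounded by $C(z-z')^{-c_N}$, the $j$-th power of the operator has norm at most $C_1^j/\Gamma(1+j(1-c_N))$. It follows that the solution is unique and that the linearized system is invertible on $C[0,1]$. By the implicit function theorem, $\Omega$ is open in the cut plane. The solution is continuous in $x$, and holomorphic off the cut.

The set $\Omega$ is star-shaped by construction. It contains both edges, where uniqueness identifies the solution with the space-like one. The values on the two edges thus agree, and Morera's theorem removes the cut, including the point $x=0$.

Suppose finally that a ray leaves $\Omega$ at $x_*$, and that $\sigma_S,\sigma_V$ are bounded on $[0,x_*)$. By (8), $A$ and $B$ have limits at $x_*$. The limit of $D$ is not zero, since $1/D=\sigma_S^2+x\sigma_V^2$ is bounded. Then $x_*\in\Omega$, a contradiction. We have proved:

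**(A)** *Every massive solution extends holomorphically, with $D\ne0$, to an open star-shaped set $\Omega\supset[0,\infty)$ that is symmetric under complex conjugation. There it satisfies (5) and (8). If a ray leaves $\Omega$ at a finite point, the propagator is unbounded along the ray as that point is approached.*

In what follows we put $W^2=-x$, $\ \nu_l=2-2c_l$, $\ \nu=\nu_N$, and

$$f(W)=B-WA,\qquad G(W)=1/f(W)=\sigma_S+W\sigma_V .$$

For real $|\omega|<|W|$ we define

$$T(W,\omega)=\sum_lg_l\big[\,b\,\omega\,k_0^{c_l}(W^2,\omega^2)-a_lW\,k_1^{c_l}(W^2,\omega^2)\big].$$

By (9), for $0<\omega<W$,

$$T(W,\pm\omega)=\sum_l(W-\omega)^{\nu_l-1}H_l^\pm(W,\omega). \tag{10}$$

The $H_l^\pm$ are smooth up to the diagonal, and $H_l^+(W,W)$ is a positive multiple of $b-a_l$.

## V. Results below the critical gauge.

In this section (1) fails, so $H_N^+(W,W)>0$.

### A. The time-like axis

Suppose the time-like axis leaves $\Omega$ at $x=-W_*^2$. For $0\le W<W_*$ the solution is real and $D=B^2-W^2A^2>0$. By (8), $A\ge1$ as long as $\sigma_V$ has been positive, so $A\ge1$ throughout. Hence $B>WA$, $f(W)>0$ and $f(-W)\ge2W$. In particular $G(-W)$ stays bounded as $W\to W_*$. By (A), $G(W)$ must be unbounded. We show that this is impossible.

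Choose $W_0\in(W_*/2,W_*)$. For $W_0<W<W_*$, Eqs. (5) and (8) give

$$f(W)=r(W)+\int_{W_0}^Wd\omega\,\big[T(W,\omega)G(\omega)-T(W,-\omega)G(-\omega)\big]. \tag{11}$$

The function $r$ collects $m-W$, the terms $R_n^{c_l}$, and the range $\omega<W_0$. It is continuous for $W\ge W_0$ and continuously differentiable for $W>W_0$, including at $W_*$.

*The case $\nu>1$.* Here $T$ vanishes on the diagonal. If $W_0$ is close enough to $W_*$, then (10) gives $\partial_WT(W,\omega)\ge\kappa>0$ and $|\partial_WT(W,-\omega)|\le C(W-\omega)^{\nu-2}$. So near $W_*$,

$$f'(W)\ge-C+\kappa\int_{W_0}^W\frac{d\omega}{f(\omega)} .$$

Thus $f+CW$ increases and $f$ has a limit at $W_*$. Since $G$ is unbounded, this limit is zero, and therefore $f(W)\le C(W_*-W)$. The integral then diverges, which makes $f$ increasing near $W_*$. A positive increasing function cannot tend to zero.

*The case $\nu\le1$.* We apply to (11) the fractional derivative

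$$\mathcal D\phi(W)=\frac{d}{dW}\int_{W_0}^W\frac{\phi(\omega)\,d\omega}{\Gamma(1-\nu)(W-\omega)^{\nu}},$$

which is read as $\phi'$ when $\nu=1$. Interchanging the integrations turns each kernel $(W-\omega)^{\nu_l-1}H_l^\pm$ into $(W-\omega)^{\nu_l-\nu}\tilde H_l^\pm$. The $\tilde H_l^\pm$ are smooth and independent of $W_0$, and $\tilde H_N^\pm=\Gamma(\nu)H_N^\pm$ on the diagonal. Differentiating, we find near $W_*$

$$\mathcal Df(W)=\Gamma(\nu)H_N^+(W,W)\,G(W)+\int_{W_0}^Wd\omega\,\Lambda(W,\omega)G(\omega)+O(1). \tag{12}$$

Here $|\Lambda|\le C(W-\omega)^{\delta-1}$, with $C$ and $\delta>0$ independent of $W_0$. The $O(1)$ contains $\mathcal Dr$ and the terms in $G(-\omega)$.

Let $\kappa>0$ be a lower bound for $\Gamma(\nu)H_N^+(W,W)$ on $[W_*/2,W_*]$. Choose $W_0$ so that $\int_{W_0}^W|\Lambda|\,d\omega\le\kappa/2$. There is a sequence $W\to W_*$ along which $G(W)=\max_{[W_0,W]}G\to\infty$. Along it the right side of (12) is at least $\kappa G(W)/2-C$.

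At these points $f$ takes its minimum over $[W_0,W]$. For $\nu=1$ this gives $\mathcal Df\le0$. For $\nu<1$ we use the Marchaud form of the derivative [16], as in the usual fractional minimum principle:

$$\Gamma(1-\nu)\,\mathcal Df(W)=\frac{f(W)}{(W-W_0)^\nu}+\nu\int_{W_0}^W\frac{f(W)-f(\omega)}{(W-\omega)^{1+\nu}}\,d\omega\ \le\ \frac{f(W)}{(W-W_0)^\nu}\to0 .$$

This contradicts (12). Hence:

**(B)** *If $(1-2c_N)\xi<3$, every massive solution is holomorphic along the whole real $p^2$ axis. At every time-like momentum, $|B|/A>\sqrt{p^2}$.*

### B. Complex singularities

It remains to exclude $\Omega=\mathbb C$. We do so without any growth assumption, using Rosenbloom's probabilistic approach to Wiman-Valiron theory [17]. The estimates needed are derived here.

Suppose $\Omega=\mathbb C$. Then $G(W)=\sum_jG_jW^j$ is entire and has no zeros, so $G=e^{h}$ with $h$ entire. On the space-like axis, $\mathrm{Re}\,h(ip)=-\ln p+O(1)$ as $p\to\infty$. Hence $h$ is not a polynomial. By the Borel-Carathéodory inequality, $r^{-2}\max_{|W|=r}\mathrm{Re}\,h\to\infty$. Put $\|G\|^2=\sum_j|G_j|^2r^{2j}$. Since $\max_{|W|=r/2}|G|\le2\|G\|$,

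$$r^{-2}\ln\|G\|\to\infty . \tag{13}$$

We first select radii at which the Taylor series is concentrated. With $e^t=r^2$, define

$$Q_i(t)=\sum_j(j+1)^i|G_j|^2e^{(j+1)t},\qquad q_i=Q_{i+1}/Q_i\ge1 .$$

Then $Q_i'=Q_{i+1}$, and $q_{i+1}\ge q_i$ by the Schwarz inequality. Moreover,

$$q_{i+1}/q_i-1=-(1/q_i)',\qquad q_0Q_0^{-1/8}=-8\,(Q_0^{-1/8})' .$$

These non-negative functions are therefore integrable over $t>0$. So there is a sequence $r\to\infty$ along which $q_{i+1}/q_i\to1$ for $-4\le i\le-1$, and $q_0\le Q_0^{1/8}$. All limits below are taken along this sequence.

Put $J=q_0$. Convexity of $\ln Q_0$ gives $tJ\ge\ln Q_0(t)-\ln Q_0(0)$. Using $Q_0=r^2\|G\|^2$ and (13), we get

$$J/r\to\infty,\qquad rJ^2=o(\|G\|). \tag{14}$$

Give the index $j$ the probability $|G_j|^2r^{2j}/\|G\|^2$, and let $X=(j+1)/J$. Then

$$\langle X^{-2}\rangle=\frac{q_0^2}{q_{-1}q_{-2}}\to1,\qquad \langle X^{-4}\rangle=\frac{q_0^4}{q_{-1}q_{-2}q_{-3}q_{-4}}\to1 .$$

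Thus $X^{-2}\to1$ in mean square. The same holds for each $X^{-\nu_l}$, because $|X^{-\nu_l}-1|\le|X^{-2}-1|$.

Now return to the equations, for $\mathrm{Re}\,W\ge0$, where $(-x)^{1-c_l}=W^{\nu_l}$. Let $G_e=\sigma_S$ and $G_o=W\sigma_V$ be the even and odd parts of $G$. The second term of (7) acts diagonally on powers, and we obtain

$$B=O(1)+b\sum_lW^{\nu_l}\sum_{j\ \mathrm{even}}\gamma_{lj}G_jW^j,\qquad WA=O(r)+\sum_la_lW^{\nu_l}\sum_{j\ \mathrm{odd}}\gamma_{lj}G_jW^j .$$

For $j=2k+n$ with $n=0,1$, the multipliers are

$$\gamma_{lj}=g_l\,\frac{\Gamma(1-c_l)^2\,\Gamma(k+1)\,\Gamma(k+n+2)}{\Gamma(k+2-c_l)\,\Gamma(k+n+3-c_l)} .$$

As $j\to\infty$, $(j+1)^{\nu_l}\gamma_{lj}$ tends to a constant $C_l>0$ that is the same for both parities. It follows that $J^{\nu_l}\gamma_{lj}\to C_l$ in mean square.

Put $\zeta=C_N(W/J)^\nu$. On the half-circle $|W|=r$, $\mathrm{Re}\,W\ge0$, we then have

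$$B=\zeta\,(b\,G_e+E_1),\qquad WA=\zeta\,(a_NG_o+E_2), \tag{15}$$

where $E_1$ and $E_2$ have root-mean-square size $o(\|G\|)$. Indeed, the terms with $l<N$ are suppressed by $(r/J)^{\nu_l-\nu}\to0$. The terms $O(1)$ and $O(r)$ contribute $O(rJ^2)$, which is small by (14).

The relations $f(\pm W)G(\pm W)=1$ read $BG_e-WAG_o=1$ and $BG_o=WAG_e$. With (15) they become

$$b\,G_e^2-a_NG_o^2=\zeta^{-1}-E_1G_e+E_2G_o,\qquad (b-a_N)\,G_eG_o=E_2G_e-E_1G_o .$$

Because $b>a_N>0$, the two quadratic forms on the left have no common zero in $\mathbb C^2$ except the origin. The sum of their moduli is therefore at least $\kappa(|G_e|^2+|G_o|^2)$ for some $\kappa>0$.

The mean of $|G_e|^2+|G_o|^2$ over the half-circle is $\|G\|^2$. Averaging, and using the Schwarz inequality and $|\zeta|^{-1}\le CJ^2$, we obtain $\kappa\|G\|^2\le o(\|G\|^2)$. This is a contradiction. Together with (A) and (B) it proves:

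**(C)** *If $(1-2c_N)\xi<3$, every massive solution has a conjugate pair of non-real singularities, reached from $p^2=0$ along straight lines. It has no spectral representation over the real axis, whatever the sign or growth of the weights.*

## VI. Results at and above the critical gauge.

In this section (1) holds and $m>0$.

### A. The spectral representation

The key is an inequality between the two kernels. In (9), the weight $(1-\alpha)^{-c}(\alpha-z)^{-c}$ is symmetric about $\alpha=(1+z)/2$, and the extra factor $\alpha^c$ is increasing. The ratio $k_1^c/k_0^c$ is the mean of $\alpha$ with the full weight. Hence

$$k_1^c/k_0^c\ \ge\ (1+z)/2\ \ge\ \sqrt z .$$

Taking $z=\omega^2/\lambda^2$ and using $a_l\ge b$, we find

$$t(\lambda,\omega)\equiv-\mathrm{sgn}(\lambda)\,T(\lambda,\omega)\ \ge\ 0\qquad\text{for }|\omega|<|\lambda| . \tag{16}$$

We now iterate within a class of Herglotz functions, as is customary for the self-consistent equations of random matrix theory. Let $\mathcal E_+\subset\mathcal E$ consist of the pairs for which $f(ip)=B(p^2)-ipA(p^2)$, $p>0$, extends holomorphically to $\mathrm{Im}\,W>0$ with $\mathrm{Im}f\le-\mathrm{Im}\,W$. This set is convex and contains $(A,B)=(1,m)$. It is closed by Montel's theorem.

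For a pair in $\mathcal E_+$ we have $\mathrm{Im}\,G>0$ and $|G|\le1/\mathrm{Im}\,W$. By Nevanlinna's theorem [18], such a function is the Cauchy transform of a positive measure $\rho$ of mass at most one:

$$G(W)=\int\frac{d\rho(\omega)}{\omega-W},\qquad \sigma_V=\int\frac{d\rho(\omega)}{x+\omega^2},\qquad \sigma_S=\int\frac{\omega\,d\rho(\omega)}{x+\omega^2}. \tag{17}$$

This is the Källén-Lehmann representation of a fermion, with all its positivity conditions.

The substitution $v=\alpha s-\omega^2$ in (4) gives

$$K_n^c\Big[\frac1{y+\omega^2}\Big](x)=\int_{\omega^2}^\infty ds\,\frac{k_n^c(s,\omega^2)}{s+x}.$$

Let $(\tilde A,\tilde B)$ be the right sides of (5), and put

$$\tau(\lambda)=\int_{|\omega|<|\lambda|}t(\lambda,\omega)\,d\rho(\omega)\ \ge\ 0 .$$

Since $c_l<1/2$, we have $k_n^{c_l}\le Cs^{-c_l}$ and $\tau\le C\sum_l|\lambda|^{1-2c_l}$. These bounds justify the interchange of integrations in

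$$\tilde A(x)=1+\int\frac{\tau(\lambda)\,d\lambda}{\lambda^2+x},\qquad \tilde B(x)-\tilde B(1)=-\int\lambda\,\tau(\lambda)\Big[\frac1{\lambda^2+x}-\frac1{\lambda^2+1}\Big]d\lambda .$$

Combining the two,

$$\tilde f(W)=\tilde B(1)-W-\int\tau(\lambda)\Big[\frac1{\lambda-W}-\frac{\lambda}{\lambda^2+1}\Big]d\lambda . \tag{18}$$

Thus $\mathrm{Im}\tilde f\le-\mathrm{Im}\,W$, and the map preserves $\mathcal E_+$. The argument of section III B gives a fixed point in $\mathcal E_+$. For it $A(\infty)=1$, so $\rho$ has mass one.

By (A) this solution is holomorphic near $x=0$. The distance $\mu$ from the origin to the support of $\rho$ is therefore positive. We have proved:

**(D)** *If $(1-2c_N)\xi\ge3$ and $m>0$, then at every coupling there is a massive solution of the form (17), with $\rho$ a probability measure supported in $|\omega|\ge\mu>0$. Its only singularities are on the time-like half-line $p^2\ge\mu^2$.*

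### B. The threshold

By (A), $f$ is holomorphic on $-\mu<W<\mu$, so $G$ does not vanish there. Since $G(0)>0$, it is positive, and by (17) it is increasing. If it were bounded, (A) would continue the solution through $x=-\mu^2$, contrary to the definition of $\mu$. Hence $f(W)\to0$ as $W\uparrow\mu$.

Eq. (18) and monotone convergence now give

$$\frac{f(\mu-\epsilon)}{\epsilon}=1+\int\frac{\tau(\lambda)\,d\lambda}{(\lambda-\mu)(\lambda-\mu+\epsilon)} . \tag{19}$$

The integrand is non-negative. For any fixed small $\eta>0$, the range outside $\mu<\lambda<\mu+\eta$ contributes a bounded amount as $\epsilon\to0$.

Write $\ell=\lambda-\mu$ and $\delta=|\omega|-\mu$, and let $\asymp$ mean that a ratio lies between two positive constants. For $0<c<1/2$,

$$\int_\delta^\infty\frac{(\ell-\delta)^{1-2c}\,d\ell}{\ell(\ell+\epsilon)}\asymp(\delta+\epsilon)^{-2c}. \tag{20}$$

This holds because the integral is homogeneous of degree $-2c$ and is positive and continuous on the closed segment $\delta+\epsilon=1$. Cutting it off at $\ell=\eta$ changes it by a bounded amount.

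Consider first $\omega<0$. Positivity of $G$ near $W=-\mu$ gives $\int_{\omega<0}d\rho/\delta\le1/\mu$. Also $t\le C(\ell-\delta)^{1-2c_N}$ by (10), and $2c_N<1$. By (20), this part of $\rho$ makes a bounded contribution to (19).

For $\omega>0$ there are two cases.

*One power, at the critical gauge.* If $N=1$ and $a_1=b$, then $H_1^+$ vanishes on the diagonal and $t\le C(\ell-\delta)^{2-2c_1}$. The right side of (19) is bounded. Hence $G(\mu-\epsilon)\asymp1/\epsilon$, and $\rho$ has an atom at $\mu$.

*All other cases.* Let $c'$ be the largest $c_l$ with $a_l>b$. By (10), $t\asymp(\ell-\delta)^{1-2c'}$ for small $\eta$. Define

$$P_\beta(\epsilon)=\int_{\omega>0}(\delta+\epsilon)^{-\beta}\,d\rho(\omega) .$$

Then $G(\mu-\epsilon)\asymp P_1$, while (19) and (20) give $f(\mu-\epsilon)\asymp\epsilon P_{2c'}$. Therefore

$$\epsilon\,P_1P_{2c'}\asymp1 . \tag{21}$$

Since $P_{2c'}\ge\epsilon^{1-2c'}P_1$, we get $P_1\le C\epsilon^{c'-1}$. This bound extends to all $\epsilon>0$ because $P_1\le1/\epsilon$. It gives in turn

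$$P_{2c'}(\epsilon)=\frac{\sin2\pi c'}{\pi}\int_0^\infty dv\,v^{-2c'}P_1(\epsilon+v)\le C\epsilon^{-c'} .$$

Inserting this in (21) yields the matching lower bound on $P_1$. Thus:

**(E)** *The solution in (D) has a $\delta$-function at threshold if and only if $N=1$ and $\xi=3/(1-2c_1)$. Otherwise $G(W)\asymp(\mu-W)^{-(1-c')}$ as $W\uparrow\mu$, where $c'$ is the largest $c_l$ with $(1-2c_l)\xi>3$.*

## VII. Conclusions.

The results are collected below. The first row applies to every massive solution, including any in the chiral limit. The other rows apply to the solution constructed for $m>0$.

| Gauge | First real singularity | Non-real singularities | Spectral representation |
|---|---|---|---|
| $(1-2c_N)\xi<3$ | none | present | none |
| $(1-2c_N)\xi=3$, $N=1$ | $(\mu-W)^{-1}$ | none | positive |
| $(1-2c_N)\xi=3$, $N>1$ | $(\mu-W)^{-(1-c_{N-1})}$ | none | positive |
| $(1-2c_N)\xi>3$ | $(\mu-W)^{-(1-c_N)}$ | none | positive |

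The two parameter sets of Ref. [1] have $c_N=0.6$ and $c_N=0.85$, so they fall in the first row for every $\xi\ge0$. No exact massive solution of their equation without instantons has the poles tentatively placed near 360 MeV and 1.3 GeV. Every such solution also violates the analyticity assumption used to derive that equation. Their integration formula is nevertheless correct, and (8) extends it to complex momenta.

The same table proves, for power-law interactions in the Landau gauge, the displacement of the first singularity suggested in Ref. [11]. It also shows that in this truncation the absence of a mass shell cannot by itself signal confinement. When $c_N<1/2$ and $m>0$, a change of $\xi$ restores a real threshold at any coupling.

We have not proved existence in the chiral limit, or uniqueness of the space-like solution. Nor have we determined the number, position or local form of the non-real singularities. Dressed vertices and the instanton terms of Ref. [1] lie outside the analysis.
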